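\documentclass[a4paper,10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\BB}{\mathbb B^{n-k,k}}
\newcommand{\FlD}{\mathcal Fl^{n-k,k}_D}
\newcommand{\FlC}{\mathcal Fl^{n-k-1,k-1}_C}
\newcommand{\SD}{\mathcal S^{n-k,k}_D}
\newcommand{\Sodd}{\mathcal S^{n-k,k}_{D,\mathrm{odd}}}
\newcommand{\Seven}{\mathcal S^{n-k,k}_{D,\mathrm{even}}}
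\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title[Two-row Springer fibers as spaces of words]{Two-row Springer fibers of types C and D\\ as spaces of words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wilbert's theorem that every two-row Springer fiber for the even orthogonal group is homeomorphic to a union of products of spheres, one product for each irreducible component. A tuple of points on the sphere is read as a word, and the word as a product of $2\times2$ matrices. The associated flag is isotropic exactly when a certain matrix has no pole, and a single coefficient of that matrix decides the question. No prior knowledge of the irreducible components is needed. We also show by direct linear algebra that each connected component is isomorphic to a two-row Springer fiber for the symplectic group.
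\end{abstract}

\maketitle

\section{Introduction}

Khovanov \cite{Kho04} conjectured that the Springer fiber of type $A$ with two equal Jordan blocks is homeomorphic to a union of products of spheres indexed by crossingless matchings. Proofs were found by Wehrli \cite{Weh09} and by Russell and Tymoczko \cite{RT11}, both based on a diffeomorphism of Cautis and Kamnitzer \cite{CK08}, and Russell \cite{Rus11} treated unequal blocks. Ehrig and Stroppel \cite{ES16} conjectured an analogue for two equal blocks in type $D$. Wilbert \cite{Wil18} proved their conjecture and extended it to all two-row Springer fibers of types $D$ and $C$. The purpose of this article is to give a simpler proof of his two main theorems.

Let $V$ be a complex vector space of even dimension with a nondegenerate symmetric (type $D$) or symplectic (type $C$) form $\beta$. Let $z$ be a nilpotent endomorphism of $V$ which is {\it skew}, i.e.\ $\beta(zv,v')=-\beta(v,zv')$. The {\it Springer fiber} of $(V,\beta,z)$ is the reduced projective variety of isotropic flags $0=F_0\subset F_1\subset\ldots\subset F_{(\dim V)/2}$ with $\dim F_i=i$ and $zF_i\subseteq F_{i-1}$. We denote it by $\mathcal Fl^\lambda_D$ or $\mathcal Fl^\lambda_C$, where $\lambda$ is the Jordan type of $z$ (parts equal to zero are ignored). Throughout, $n=2m$ and $(n-k,k)$ is a Jordan type occurring in type $D$. Thus $1\leq k\leq m$, and $k$ is odd or equal to $m$.

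A {\it cup diagram} has vertices $1,\ldots,m$, placed from left to right on the top edge of a rectangle. Each vertex is either joined to another one by a {\it cup} or joined to the bottom edge by a {\it ray}, and there are no crossings. A cup or ray may carry one dot if it can be reached from the right edge without meeting the rest of the diagram. Equivalently, dots are allowed on the rightmost ray and on those cups which lie to the right of all rays and are not nested in another cup. Let $\BB$ be the set of cup diagrams with $\lfloor k/2\rfloor$ cups.

Let $p=(0,0,1)$ and $q=(1,0,0)$ be points of the unit sphere $\Sph\subseteq\mathbb R^3$. For $\ba\in\BB$, the submanifold $S_\ba\cong(\Sph)^{\lfloor k/2\rfloor}$ of $(\Sph)^m$ is cut out by the following equations:
\begin{itemize}
\item $x_j=-x_i$ for an undotted cup, and $x_j=x_i$ for a dotted cup, joining $i$ and $j$;
\item $x_i=p$ if the rightmost ray is at $i$ and is dotted, and $x_i=-p$ if it is at $i$ and is undotted;
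\item $x_i=q$ if any other ray is at $i$.
\end{itemize}
The {\it topological Springer fiber} is $\SD=\bigcup_{\ba\in\BB}S_\ba$. Using only diagrams with an odd (resp.\ even) number of dots gives the subspace $\Sodd$ (resp.\ $\Seven$).

\begin{introthm}[Wilbert]\label{thm:A}
The spaces $\SD$ and $\FlD$ are homeomorphic, by a map which takes the $S_\ba$, $\ba\in\BB$, bijectively to the irreducible components of $\FlD$.
\end{introthm}

\begin{introthm}[Wilbert]\label{thm:B}
The images of $\Sodd$ and $\Seven$ are the two connected components of $\FlD$. Each of them is isomorphic to $\FlC$ as an algebraic variety. In particular, $\Sodd$ is homeomorphic to $\FlC$.
\end{introthm}

The proof in \cite{Wil18} treats one diagram at a time. An induction on undotted cups reduces to diagrams having none, and these are handled by a second induction which constructs adapted Jordan bases in several cases. A dimension argument then shows that each $S_\ba$ gives a component. To see that no component is missed, one counts them, using the classification by signed domino tableaux \cite{Spa82,vL89} and a bijection between tableaux and diagrams \cite{ES16}. Theorem~\ref{thm:B} is deduced from Theorem~\ref{thm:A} by a parallel induction and count in type $C$.

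The isomorphism in Theorem~\ref{thm:B} answers a question of Henderson and Licata \cite{HL14}. Li \cite{Li19} reproved it by means of quiver varieties and extended it to resolutions of Slodowy slices. Equations for the irreducible components were later given by Im, Lai and Wilbert \cite{ILW22}.

\subsection*{Overview of the article}
Our proof decides directly, for every point of $(\Sph)^m$, whether its flag lies in the Springer fiber. It therefore needs no Jordan bases, tableaux, dimension formula or count of components.

Section~\ref{sec:alg} lists the standard facts on flags that we quote, and proves the isomorphism between types $D$ and $C$ independently of the topological model. In Section~\ref{sec:top} we regard points of $(\Sph)^m$ as words in which adjacent antipodal letters may be cancelled, and describe $\SD$ in these terms. In Section~\ref{sec:lattices} we attach to each $a\in\Sph$ a matrix $g_a(t)$ such that
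\[
g_ag_{-a}\ \text{ is a scalar}\qquad\text{and}\qquad g_ag_a\ \text{ is an even function of }t.
\]
These two identities account for undotted and dotted cups, respectively. Products of the $g_a$ parameterize flags, and isotropy becomes invariance of a lattice under $t\mapsto-t$. In Section~\ref{sec:proof} we determine the invariant lattices (Lemma~\ref{lem:pole}) and deduce the theorems. The irreducible components are identified at the end, by the identity theorem for real analytic functions.

Several ingredients are borrowed. The model $\SD$, the embedding of $\FlD$ into the variety $Y_m$ of \cite{CK08}, and the idea of passing to type $C$ by forgetting $F_m$ are taken from \cite{Wil18}. Our parameterization of $Y_m$ is the inverse of the diffeomorphism of \cite{CK08} (Remark~\ref{rem:CK}), and cancelling a pair of letters is the cup removal of \cite{Weh09,RT11,Wil18}. The $g_a$ are the classical Blaschke--Potapov factors \cite{Pot55}. For the dictionary between nilpotent operators, lattices and loops see \cite{Lus81} and \cite[Chapter 8]{PS86}; our words are walks in the tree of $SL_2$ described in \cite{Ser80}. Involutions involving $t\mapsto -t$ have been used to realize orthogonal and symplectic Slodowy slices in affine Grassmannians \cite{LWW}, see also \cite{CY26}. The symplectic form on the image of $z$ is the one behind the column removal of Kraft and Procesi \cite{KP82}.

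\section{Algebraic Springer fibers}\label{sec:alg}

\subsection{Nilpotent orbits and isotropic flags}
We use four classical facts. In (F2) and (F3) the form is symmetric and $\dim V=2m$; see \cite[Chapter 6, \S1]{GH78} and \cite[\S1.4]{vL89}.
\begin{enumerate}[(F1)]
\item A triple $(V,\beta,z)$ of type $D$, or of type $C$, is determined up to isomorphism by the Jordan type of $z$ \cite{Wil37,Ger61}. We may therefore work with any model of $\FlD$ and $\FlC$.
\item The variety of isotropic subspaces of dimension $m$ has two connected components, called {\it families}. Two such subspaces $F,F'$ belong to the same family if and only if $\dim F/(F\cap F')$ is even.
\item Forgetting $F_m$ is an isomorphism from the variety of full isotropic flags with $F_m$ in a given family onto the variety of isotropic flags $F_1\subset\ldots\subset F_{m-1}$. (Both are the flag variety of $SO(V)$.)
\item Springer fibers of type $C$ are nonempty and connected \cite[Chapitre II, \S1]{Spa82}.
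\end{enumerate}
The last fact serves only to show that $\FlD$ has no more than two connected components.

\subsection{From type D to type C}
Let $(V,\beta,z)$ be of type $D$ with Jordan type $(n-k,k)$. On $W=zV$ define
\[
\omega(zv,zv')=\beta(v,zv')=-\beta(zv,v').
\]
The two expressions show that $\omega$ is well defined and alternating, and it is nondegenerate because $\beta$ is. The restriction $z|_W$ has Jordan type $(n-k-1,k-1)$. It is skew for $\omega$, since $\omega(z^2v,zv')=\beta(zv,zv')=-\omega(zv,z^2v')$. We take the Springer fiber of $(W,\omega,z|_W)$ as our model of $\FlC$.

\begin{prop}\label{prop:DC}
For either family, the map $(F_1,\ldots,F_m)\mapsto(F_1,\ldots,F_{m-1})$ is an isomorphism of varieties from $\{F_\bullet\in\FlD\mid F_m\text{ lies in this family}\}$ onto $\FlC$.
\end{prop}

\begin{proof}
For a $z$-stable subspace $U\subseteq V$ of dimension $m-1$ we claim that the following are equivalent:
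\[
\text{(i) $U$ is $\beta$-isotropic;}\qquad
\text{(ii) $U^\perp=z^{-1}U$;}\qquad
\text{(iii) $U\subseteq W$ and $U$ is $\omega$-isotropic.}
\]
Here $\perp$ refers to $\beta$. Since $\dim\ker z=2$, we have
\[
\dim z^{-1}U=2+\dim(U\cap W)\leq m+1=\dim U^\perp,
\]
with equality if and only if $U\subseteq W$. For $U\subseteq W$, being $\omega$-isotropic means that $z^{-1}U\subseteq U^\perp$. Hence (ii) and (iii) are equivalent. Next, (ii) implies (i) because $U\subseteq z^{-1}U$. If (i) holds, then $z$ induces a nilpotent element of $\mathfrak{so}(U^\perp/U)\cong\mathfrak{so}_2(\C)$, and the only such element is zero. So $U^\perp\subseteq z^{-1}U$, and (ii) follows from the dimensions.

Now let $F_1\subset\ldots\subset F_{m-1}$ be a flag in $V$ with $zF_i\subseteq F_{i-1}$. By the claim, it is $\beta$-isotropic if and only if it is a point of $\FlC$. In that case every isotropic $F_m\supset F_{m-1}$ lies in $F_{m-1}^\perp=z^{-1}F_{m-1}$, so the condition $zF_m\subseteq F_{m-1}$ is automatic. Thus the isomorphism (F3) maps the closed subvariety in the statement onto the closed subvariety $\FlC$.
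\end{proof}

\section{Topological Springer fibers}\label{sec:top}

Put $c=\lfloor k/2\rfloor$ and $r=m-2c$, so that every diagram in $\BB$ has $c$ cups and $r$ rays. If $k$ is odd, then $r=m-k+1$. If $k$ is even, then $k=m$ and $r=0$.

\begin{defi}
A {\it word} is a finite sequence of points of $\Sph$; concatenation is written as a product. A {\it cancellation} deletes two adjacent letters $a,-a$. A word is {\it reduced} if it admits no cancellation, and {\it doubled} if it has the form $(u_1,u_1,u_2,u_2,\ldots,u_j,u_j)$ with $j\geq0$. We fix three words of length $r$, all empty if $r=0$:
\[
y^+=(q,\ldots,q,p),\qquad y^-=(q,\ldots,q,-p),\qquad y^*=(-p,-q,\ldots,-q).
\]
A word is {\it normal} if it equals $y^+u$ or $y^-u$ for a doubled word $u$.
\end{defi}

\begin{lem}\label{lem:words}
A word $x\in(\Sph)^m$ lies in $\SD$ if and only if some sequence of cancellations turns it into a normal word.
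\end{lem}

\begin{proof}
Let $x\in S_\ba$. Only undotted cups can be nested inside a cup, so we can cancel the letters on all undotted cups, innermost first. What remains are the letters on the rays followed by those on the dotted cups. This is a normal word.

Conversely, suppose that $x$ cancels to a normal word. Join each cancelled pair of vertices by an undotted cup. Attach rays to the first $r$ surviving vertices, with a dot on the last ray if its letter is $p$. Join the other survivors in consecutive pairs by dotted cups. When a pair is cancelled, all vertices between its members have already been cancelled among themselves. Hence there are no crossings and no dotted cup is nested. We obtain a diagram $\ba\in\BB$ with $x\in S_\ba$.
\end{proof}

\begin{ex}
For $(n-k,k)=(9,7)$ we have $m=8$ and $r=2$. The word below cancels to the normal word $(q,p,b,b)$, and the proof produces the diagram drawn under it.
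\[
\begin{tikzpicture}[scale=.8]
\foreach \i/\l in {0/q,1/a,2/-a,3/p,4/b,5/a',6/-a',7/b}{\node[anchor=base] at (\i,.2) {$\l$};}
\draw[thick] (0,0) -- +(0,-1.2);
\draw[thick] (3,0) -- +(0,-1.2);
\fill (3,-.6) circle(3pt);
\draw[thick] (1,0) .. controls +(0,-.7) and +(0,-.7) .. +(1,0);
\draw[thick] (5,0) .. controls +(0,-.7) and +(0,-.7) .. +(1,0);
\draw[thick] (4,0) .. controls +(0,-1.4) and +(0,-1.4) .. +(3,0);
\fill (5.5,-1.05) circle(3pt);
\end{tikzpicture}
\]
\end{ex}

\begin{lem}\label{lem:distinct}
If $\ba,\bb\in\BB$ and $S_\ba\subseteq S_\bb$, then $\ba=\bb$.
\end{lem}

\begin{proof}
Choose $x\in S_\ba$ so that letters on different cups are distinct up to sign and none of them is $\pm p$ or $\pm q$. Since $x\in S_\bb$, every cup of $\ba$ is a cup of $\bb$ with the same decoration. Both diagrams have $c$ cups, so their rays coincide too, and $x$ determines whether the rightmost ray is dotted.
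\end{proof}

\section{The Springer fiber inside a variety of lattices}\label{sec:lattices}

Let $\cO=\C[[t]]$ and $\cK=\C((t))$. For an element, vector or matrix $f$ over $\cK$, we write $\bar f(t)=f(-t)$, and $\Res f$ for the coefficient of $t^{-1}$. Note that the bar is $\C$-linear. Let $z$ be multiplication by $t$ on $E=t^{-n}\cO^2/\cO^2$. As in \cite[\S2]{CK08}, let $Y_m$ be the variety of flags $0=F_0\subset F_1\subset\ldots\subset F_m\subseteq E$ with $\dim F_i=i$ and $zF_i\subseteq F_{i-1}$. It is an iterated $\mathbb P^1$-bundle, hence smooth and projective. Writing $F_i=L_i/\cO^2$, its points are the chains of subspaces of $\cK^2$ with
\[
L_0=\cO^2,\qquad L_{i-1}\subset L_i\subset t^{-1}L_{i-1},\qquad\dim L_i/L_{i-1}=1.
\]

\subsection{Words and flags}
For $a=(\xi,\eta,\zeta)\in\Sph$ set
\[
R_a=\begin{pmatrix}\xi&\zeta+\mathbf i\eta\\ \zeta-\mathbf i\eta&-\xi\end{pmatrix},\qquad
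P_a=\tfrac12(1+R_a),\qquad
g_a=t^{-1}P_a+P_{-a}.
\]
The matrix $P_a$ is the Hermitian projection onto a line $l_a\subseteq\C^2$. Its kernel is $l_{-a}$, and $l_a,l_{-a}$ are the two eigenlines of $R_a=P_a-P_{-a}$. The map $a\mapsto l_a$ is the usual real analytic diffeomorphism $\Sph\cong\mathbb P^1$. Computing on the two eigenlines gives
\begin{equation}\label{eq:rules}
g_ag_{-a}=t^{-1},\qquad
\overline{g_a^2}=g_a^2,\qquad
\bar g_a=-g_aR_a=-R_ag_a,\qquad
g_a^{-1}=P_{-a}+tP_a,
\end{equation}
and $\det g_a=t^{-1}$. For a word $w=(w_1,\ldots,w_s)$ we put $g_w=g_{w_1}\cdots g_{w_s}$.

\begin{lem}\label{lem:Phi}
Sending $x$ to the chain $L_i=g_{x_1}\cdots g_{x_i}\cO^2$ defines a bijection $\Phi\colon(\Sph)^m\to Y_m$. Both $\Phi$ and $\Phi^{-1}$ are real analytic.
\end{lem}

\begin{proof}
Suppose that $L_{i-1}=g\cO^2$ with $g=g_{x_1}\cdots g_{x_{i-1}}$. The possible choices of $L_i$ are the spaces $g(\cO^2+t^{-1}l_a)=gg_a\cO^2$, one for each $a\in\Sph$. So $\Phi$ is bijective. The space $F_i$ is spanned by $F_{i-1}$ and $t^{-1}gl_{x_i}$. Conversely, $l_{x_i}$ is the image of $F_i$ under the linear map $E\to\C^2$, $v\mapsto\Res(g^{-1}v)$, which is well defined because $g^{-1}$ has entries in $\cO$. The coefficients of $g$ and $g^{-1}$ are polynomials in the coordinates of $x_1,\ldots,x_{i-1}$, so analyticity in both directions follows by induction on $i$.
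\end{proof}

\begin{rem}\label{rem:CK}
Identify $E$ with a subspace of $t^{-1}\C[t^{-1}]^2$, equipped with the $L^2$ inner product of the unit circle. Each $g_a(t)$ is unitary for $|t|=1$, so in the above notation the Hermitian complement of $F_{i-1}$ in $F_i$ is $t^{-1}gl_{x_i}$. Evaluating at $t=1$ turns this line into $l_{x_i}$. Thus, via $\Sph\cong\mathbb P^1$, the map $\Phi^{-1}$ is the diffeomorphism of \cite[Theorem 2.1]{CK08}. We will not need this.
\end{rem}

\subsection{The bilinear form}
Let $h=g_{y^+}$, and define a $\C$-bilinear form on $\cK^2$ by
\[
\beta(v,v')=\Res\Big(t^{2c}\det\big(h^{-1}v,\overline{h^{-1}v'}\big)\Big).
\]
It is symmetric because $\det$ is alternating and $\Res\bar f=-\Res f$. Multiplication by $t$ is skew. If $M\in GL_2(\cK)$ has determinant $\pm t^{-j}$, then $\beta(h\bar Mv,hMv')=\pm\Res\big(t^{2c-j}\det(v,\overline{v'})\big)$. This vanishes for all $v'\in\cO^2$ exactly when $v\in t^{j-2c}\cO^2$. Therefore
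\begin{equation}\label{eq:dual}
(hM\cO^2)^\perp=t^{j-2c}\,h\bar M\cO^2.
\end{equation}

For a word $w$ we define the matrix
\[
\Delta(w)=g_w^{-1}\,\bar g_w.
\]

\begin{lem}\label{lem:model}
The form $\beta$ induces a nondegenerate symmetric form on $V=(\cO^2)^\perp/\cO^2\subseteq E$, on which $z$ is skew of Jordan type $(n-k,k)$. For the resulting closed subvariety $\FlD\subseteq Y_m$ and $x\in(\Sph)^m$ we have
\[
\Phi(x)\in\FlD\quad\Longleftrightarrow\quad\Delta(y^*x)\text{ has no pole at }t=0.
\]
\end{lem}

\begin{proof}
Taking $M=h^{-1}$ in \eqref{eq:dual} gives $(\cO^2)^\perp=t^{-m}h\bar h^{-1}\cO^2$. If $r=0$, then $h=1$ and $k=m$. If $r>0$, then $h=g_q^dg_p$ with $d=m-k$ and $g_q=\diag(t^{-1},1)$, so \eqref{eq:rules} yields
\[
h\bar h^{-1}=-g_q^d\,R_p\,\bar g_q^{-d}=-\begin{pmatrix}0&t^{-d}\\(-t)^d&0\end{pmatrix}.
\]
In both cases $(\cO^2)^\perp=t^{-(n-k)}\cO\oplus t^{-k}\cO$, which gives the Jordan type. Applying \eqref{eq:dual} twice gives $(\cO^2)^{\perp\perp}=\cO^2$, so the form on $V$ is nondegenerate.

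A point of $Y_m$ lies in $\FlD$ if and only if $L_m\subseteq L_m^\perp$. (This inclusion forces $F_m\subseteq V$, since $L_m^\perp\subseteq(\cO^2)^\perp$.) For $\Phi(x)$ we have $L_m=hM\cO^2$ with $M=h^{-1}g_x=t^rg_{y^*x}$ and $\det M=t^{-2c}$. By \eqref{eq:dual} the condition reads $M\cO^2\subseteq\bar M\cO^2$. Applying the bar, it says that $M^{-1}\bar M=\pm\Delta(y^*x)$ has entries in $\cO$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{The isotropic words}
By the first two identities in \eqref{eq:rules}, a cancellation in $w$ changes $\Delta(w)$ only by a sign, and $\Delta(uw)=\Delta(w)$ if $u$ is doubled. In particular $\Delta(u)=1$ for doubled $u$. The following converse is the key step.

\begin{lem}\label{lem:pole}
If $w$ is a reduced word of even length and $\Delta(w)$ has no pole at $t=0$, then $w$ is doubled.
\end{lem}

\begin{proof}
Suppose that $w$ is not doubled. After removing its longest doubled prefix, we may assume that $w=(w_1,\ldots,w_s)$ with $s\geq2$ and $w_2\neq w_1$. Since $w$ is reduced, also $w_2\neq-w_1$. By \eqref{eq:rules},
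\[
\Delta(w)=-\,g_{w_s}^{-1}\cdots g_{w_2}^{-1}\;R_{w_1}\;\bar g_{w_2}\cdots\bar g_{w_s}.
\]
As $g_a^{-1}=P_{-a}+tP_a$ and $\bar g_a=-t^{-1}P_a+P_{-a}$, the coefficient of $t^{1-s}$ in $\Delta(w)$ is
\[
\pm\,(P_{-w_s}\cdots P_{-w_2})\,R_{w_1}\,(P_{w_2}\cdots P_{w_s}).
\]
We follow the line $l_{w_s}$ through this product, using that $P_al_b=l_a$ whenever $b\neq-a$. Because $w$ is reduced, the right bracket maps it onto $l_{w_2}$. Because $w_2\neq\pm w_1$, this is not an eigenline of $R_{w_1}$, so $R_{w_1}l_{w_2}\neq l_{w_2}=\ker P_{-w_2}$. Hence $P_{-w_2}$ maps $R_{w_1}l_{w_2}$ onto $l_{-w_2}$, and the remaining factors map $l_{-w_2}$ onto $l_{-w_s}$. The coefficient is therefore nonzero, and $\Delta(w)$ has a pole.
\end{proof}

\begin{prop}\label{prop:image}
We have $\Phi(\SD)=\FlD$.
\end{prop}

\begin{proof}
We compare the criteria of Lemma~\ref{lem:words} and Lemma~\ref{lem:model}. Let $u$ be doubled. Then $y^*y^+u$ cancels to $u$, and for $r>0$ the word $y^*y^-u$ cancels to $(-p,-p)u$. Both results are doubled. So if $x$ cancels to a normal word, then $\Delta(y^*x)=\pm1$.

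Conversely, suppose that $\Delta(y^*x)$ has no pole, and cancel in $x$ until a reduced word $x'$ remains. Write $x'=(y_1^+,\ldots,y_i^+)\,x''$ with $0\leq i\leq r$ maximal. Then $y^*x$ cancels to the word $w$ consisting of the first $r-i$ letters of $y^*$ followed by $x''$. This word is reduced by the maximality of $i$, and its length is even because $r+m$ is even. By Lemma~\ref{lem:pole} it is doubled. It cannot begin with $(-p,-q)$, so $i\geq r-1$. If $i=r$, then $x'=y^+w$. If $i=r-1$, then $w=(-p,-p)u$ with $u$ doubled, and $x'=y^-u$. In both cases $x'$ is normal.
\end{proof}

\subsection{Irreducible components}
We need two standard facts from analytic geometry.
\begin{enumerate}[({A}1)]
\item If a connected real analytic manifold is a finite union of closed real analytic subsets, then it equals one of them. Indeed, by the identity theorem a proper closed analytic subset is nowhere dense.
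\item The smooth locus of an irreducible complex projective variety is connected and dense in the classical topology \cite[(2.33) and (4.16)]{Mum76}.
\end{enumerate}
The following is Theorem~\ref{thm:A} in explicit form.

\begin{thm}\label{thm:main1}
The diffeomorphism $\Phi\colon(\Sph)^m\to Y_m$ restricts to a homeomorphism $\SD\to\FlD$, and $\ba\mapsto\Phi(S_\ba)$ is a bijection from $\BB$ to the set of irreducible components of $\FlD$.
\end{thm}

\begin{proof}
The first statement follows from Lemma~\ref{lem:Phi} and Proposition~\ref{prop:image}. They also show that the $\Phi(S_\ba)$ are closed connected real analytic submanifolds of $Y_m$ with union $\FlD$. By (A1), each $\Phi(S_\ba)$ is contained in an irreducible component. Conversely, by (A1) and (A2), the smooth locus of an irreducible component $Z$ is contained in some $\Phi(S_\bb)$, and so is its closure $Z$.

Thus $\FlD$ has two finite coverings, each of which refines the other. Within each covering no member contains another; for the $\Phi(S_\ba)$ this is Lemma~\ref{lem:distinct}. Hence the two coverings coincide.
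\end{proof}

\subsection{Connected components and type C}

\begin{lem}\label{lem:parity}
Let $x\in S_\ba$ and $x'\in S_\bb$. The $m$-dimensional members of the flags $\Phi(x)$ and $\Phi(x')$ belong to the same family if and only if the numbers of dots in $\ba$ and $\bb$ have the same parity.
\end{lem}

\begin{proof}
Since $S_\ba$ is connected, we may assume that $x$ has the letter $p$ at the left endpoint of every cup, and likewise for $x'$. Let $j$ be the number of dots in $\ba$ minus $\min(r,1)$, and define $j'$ from $\bb$ in the same way. As in the first paragraph of the proof of Proposition~\ref{prop:image}, the word $y^*x$ cancels to $2j$ copies of $p$ if $j\geq0$, and to $(-p,-p)$ if $j=-1$. So $h^{-1}g_x$ is a power of $t$ times $g_p^{2j}$. Its determinant is $t^{-2c}$, and hence
\[
L_m=g_x\cO^2=t^{-c}h\big(t^{-j}\cO\,l_p\oplus t^{j}\cO\,l_{-p}\big).
\]
The same formula with $j'$ describes the lattice $L_m'$ of $x'$. Therefore $\dim L_m/(L_m\cap L_m')=|j-j'|$, and (F2) applies.
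\end{proof}

The following is Theorem~\ref{thm:B} in explicit form.

\begin{thm}\label{thm:main2}
The connected components of $\FlD$ are $\Phi(\Sodd)$ and $\Phi(\Seven)$. Forgetting $F_m$ defines an isomorphism of algebraic varieties from each of them onto $\FlC$. In particular, $\Sodd$ is homeomorphic to $\FlC$.
\end{thm}

\begin{proof}
The family of $F_m$ divides $\FlD$ into two disjoint closed subvarieties. By Proposition~\ref{prop:DC}, forgetting $F_m$ maps each of them isomorphically onto $\FlC$, so by (F4) they are the connected components. By Proposition~\ref{prop:image} and Lemma~\ref{lem:parity}, they are $\Phi(\Sodd)$ and $\Phi(\Seven)$.
\end{proof}

\end{document}
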